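\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\k{\mathbb K}
\def\mz{\mathbb Z}
\def\qv{\mathbb Q(v)}
\def\cz{\mathcal Z}
\def\ch{\mathcal H}
\def\cn{\mathcal N}
\def\oq{\mathcal O_q}
\def\oqgmn{\oq(G(m,n))}
\def\sgn{\operatorname{sgn}}
\def\ord{\operatorname{ord}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\title{Twisting quantum flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
Launois and Lenagan obtained the cyclic symmetry of the quantum grassmannian
from a cocycle twist. We ask which elements of the Weyl group arise in this way
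for a quantum flag variety of arbitrary type. For every minuscule or cominuscule
flag variety, over any field and for any nonzero $q$, we construct twists that
realise a copy of the fundamental group of the root system. If $q_\alpha^4\neq1$
for all roots $\alpha$, we show that, quantum affine spaces apart, no other
nontrivial element is realised for any flag variety, and we solve the graded
isomorphism problem for cocycle twists. For grassmannians, both problems are
solved with no restriction on $q$.
\end{abstract}

\noindent{\em 2020 Mathematics subject classification:} 16T20, 16S38, 17B37,
20G42, 14M15.

\medskip\noindent{\em Key words:} Quantum flag variety, quantum grassmannian,
cocycle twist, cominuscule weight, isomorphism problem

\section{Introduction}

Representatives of the Weyl group $W$ act on every flag variety $G/P$, and most
of this symmetry is lost on quantisation. Launois and Lenagan,
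\cite[Theorem 5.9]{ll}, recovered part of it for the grassmannian. They showed
that, if the base field contains an $m$th root of $q^2$, then a certain cocycle
twist of $\oqgmn$ is isomorphic to $\oqgmn$ by a map that applies the cycle
$(12\dots n)$ to the indices of the quantum minors. Allman and Grabowski,
\cite{ag}, added an anti-automorphism and obtained a dihedral groupoid. Recently
Li, \cite[Theorem C]{li}, working over $\mathbb Q(v^{1/2})$, normalised the
cyclic shift so that only integer powers of the parameter occur, and showed that
it acts on the dual canonical basis by promotion. These results concern type $A$.
In other types there is a semiclassical result of Yakimov,
\cite[Proposition 2.1]{yak}: if $P$ is cominuscule, then the product of the
longest elements of $W$ and $W_P$ acts on $G/P$ by a Poisson automorphism.

Two questions arise. For which flag varieties, and which elements of $W$, is there
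such a twist? More generally, when are two twists of a quantum flag variety
isomorphic? Related problems have been solved when $q$ is not a root of unity: the
automorphism group of $\oqgmn$ is found in \cite{ll-aut}, and the twists of
$U_q^+(\mathfrak g)$ are classified in \cite{yak-rigid}.

In this paper we show that, for every minuscule or cominuscule flag variety, the
rotations of the appropriate extended Dynkin diagram are all realised by explicit
twists, see Theorem~\ref{theorem-existence}. This holds over any field and for any
nonzero $q$, and no roots of $q$ are needed. It covers quadrics, lagrangian and
orthogonal grassmannians, and the two exceptional cominuscule varieties. We then
have the converse, Theorem~\ref{theorem-classification}: apart from quantum affine
spaces, no other nontrivial element of $W$ is realised for any quantum flag
variety. This leads to a criterion for two twists to be isomorphic as graded
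algebras, see Theorem~\ref{theorem-iso}; when $P$ is maximal, the word ``graded''
can be omitted.

The converse and the criterion assume that $q^4\neq1$ in types $A,D,E$, that
$q^8\neq1$ in types $B,C,F$, and that $q^{12}\neq1$ in type $G$. For grassmannians
we remove this assumption too, see Theorem~\ref{theorem-grass}. If
$2\le m\le n-2$, the permutations that are realised form the symmetric group when
$q^2=1$, the dihedral group when $q^2=-1\neq1$, and the cyclic group otherwise. In
the last case there are, up to coboundaries, exactly $n$ cocycles whose twist is
isomorphic to $\oqgmn$. For other flag varieties, we do not determine which extra
elements are realised at the finitely many excluded values of $q$.

\section{Basic definitions}

Let $\k$ be a field and $q\in\k^*$. Let $\mathfrak g$ be a complex simple Lie
algebra, with roots $\Phi$, simple roots $\alpha_i$, fundamental weights
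$\omega_i$, root lattice $Q$, Weyl group $W$ and longest element $w_0$. Short
roots satisfy $(\alpha,\alpha)=2$. Set $q_\alpha:=q^{(\alpha,\alpha)/2}$ and
$q_i:=q_{\alpha_i}$. We write $n_i(\gamma)$ for the coefficient of $\alpha_i$ in
$\gamma\in Q$, so that $q^{(\omega_i,\gamma)}=q_i^{n_i(\gamma)}$, and
$\sgn(\alpha)=\pm1$ for the sign of a root. The assumption mentioned in the
introduction is
\begin{equation}\label{H}
q_\alpha^4\neq1\quad\text{for all }\alpha\in\Phi. \tag{H}
\end{equation}
It is in force only where this is stated.

Let $\cz:=\mz[v^{\pm1}]$, and let $U_\cz$ be the divided power form of
$U_v(\mathfrak g)$, with
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\]
For a dominant weight $\lambda$, let $V_\cz(\lambda)=U_\cz^-e_\lambda$ be the usual
lattice in the simple module with highest weight vector $e_\lambda$. Their
specialisations at $v=q$ are denoted by $U$ and $V(\lambda)$. We use the following
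standard facts, see \cite[Chapters 5, 6, 8]{jantzen} and
\cite[Chapters 27, 28, 39, 41]{lusztig}.

\begin{itemize}
\item[(F1)] The weight spaces of $V_\cz(\lambda)$ are free of the classical ranks.
In particular, no weight is longer than $\lambda$. Those of weight
$\mu\in W\lambda$ have generators $e_\mu$ such that $F_i^{(a)}e_\mu=e_{s_i\mu}$
and $E_i^{(a)}e_{s_i\mu}=e_\mu$ whenever $a=\pair{\mu}{\alpha_i}\ge0$. Also,
$V_\cz(\lambda)=U_\cz^+e_{w_0\lambda}$. Over $\qv$, the annihilator of
$e_{w_0\lambda}$ in the positive part is the left ideal generated by the
$E_i^{1-\pair{w_0\lambda}{\alpha_i}}$.
\item[(F2)] There are coassociative homomorphisms
$\iota:V_\cz(\kappa+\lambda)\to V_\cz(\kappa)\otimes V_\cz(\lambda)$ with
$\iota(e_{u(\kappa+\lambda)})=e_{u\kappa}\otimes e_{u\lambda}$ for $u\in W$. They
are split injections of $\cz$-modules.
\item[(F3)] For $w\in W$, the braid operator $\mathbf T_w$ is a $\cz$-linear
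automorphism of $V_\cz(\lambda)$ that sends weight $\nu$ to weight $w\nu$. If
$w\alpha_i=\alpha_{i'}$, it intertwines $E_i,F_i$ with $E_{i'},F_{i'}$. Each
reduced word for $w_0$ gives bases of $U_\cz^\pm$ consisting of ordered monomials
in divided powers of root vectors. For any $u\in W$, the word can be chosen so that
the roots in $\Phi^+\cap u\Phi^-$ come first.
\end{itemize}

Fix a nonempty set $S$ of nodes of the Dynkin diagram, and set
\[
\Lambda:=\sum_{k\in S}\mathbb N\omega_k,\qquad \rho:=\sum_{k\in S}\omega_k,\qquad
\Phi_S:=\{\alpha\in\Phi\mid(\rho,\alpha)>0\}.
\]

\begin{definition}
The {\em quantum flag variety} attached to $S$ is the algebra
$A:=\bigoplus_{\lambda\in\Lambda}V(\lambda)^*$, with multiplication dual to $\iota$
(compare \cite{lr}). It is graded by the free abelian group
\[
\Gamma:=\{(\lambda,\nu)\mid\lambda\in\mz\Lambda,\ \lambda-\nu\in Q\},
\]
where $A_{\lambda,\nu}:=(V(\lambda)_\nu)^*$. The {\em extremal coordinate}
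$x_\mu\in A_{\lambda,\mu}$, for $\mu\in W\lambda$, is defined by $x_\mu(e_\mu)=1$.
\end{definition}

We identify $\gamma\in Q$ with $(0,\gamma)\in\Gamma$. By (F2), the spaces
$V(\omega_k)^*$, for $k\in S$, generate $A$.

When $\mathfrak g=\mathfrak{sl}_n$ and $S=\{m\}$, the algebra $A$ is $\oqgmn$, and
the extremal coordinates of degree one are the maximal quantum minors $[I]$.
Indeed, these minors are the matrix coefficients of $e_{\omega_m}$. The resulting
map $\oqgmn\to A$ is onto by (F2), and the standard monomial basis of \cite{klr}
shows that the dimensions agree in each degree. Here the content of a minor
identifies $\Gamma$ with $\{s\in\mz^n\mid m\text{ divides }\sum s_i\}$. We refer to
the cases $m=1$ and $m=n-1$ as the {\em quantum affine spaces}.

For a normalised $2$-cocycle $c:\Gamma\times\Gamma\to\k^*$, the {\em twist}
$T_c(A)$ is the space $A$ with product $a*b:=c(s,t)ab$, for $a,b$ of degrees $s,t$.
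The {\em commutator} $\bar c(s,t):=c(s,t)c(t,s)^{-1}$ is an alternating
bicharacter. As $\Gamma$ is free abelian, two cocycles have the same commutator if
and only if they differ by a coboundary. Their twists are then isomorphic, by a
rescaling of the homogeneous components.

\begin{definition}
An automorphism $g$ of $\Phi$ is {\em realised} by $c$ if there is an algebra
isomorphism $T_c(A)\to A$ that sends each $A_{\lambda,\nu}$ onto
$A_{\lambda,g\nu}$. The set of elements of $W$ that are realised by some cocycle is
denoted by $W(A)$.
\end{definition}

Write $g(\lambda,\nu):=(\lambda,g\nu)$ and $g^*c'(s,t):=c'(gs,gt)$. An isomorphism
that realises $g$ by $c$ is also an isomorphism
\begin{equation}\label{eq-transport}
T_{c\cdot g^*c'}(A)\longrightarrow T_{c'}(A)
\end{equation}
for any cocycle $c'$. It follows that $W(A)$ is a group, and that it is unchanged
when $A$ is replaced by a twist. A diagram automorphism that fixes every node of
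$S$ induces an automorphism of $A$, and so is realised by the trivial cocycle.

Let $\varphi_k$ be the dominant root in $W\alpha_k$. We call the node $k$ {\em
special} if $n_k(\varphi_k)=1$; equivalently, $\omega_k$ is minuscule or
cominuscule. For a special node $j$, set $w_j:=w_0w_{0,j}$, where $w_{0,j}$ is the
longest element of $\langle s_i\mid i\neq j\rangle$. The positive roots that $w_j$
makes negative are those with $n_j>0$. Moreover, $w_{0,j}\alpha_j=\varphi_j$, and
$w_j$ permutes the set $\{\alpha_i\}\cup\{-\varphi_j\}$, sending $\alpha_j$ to
$-\varphi_j$. For special $k$, the set
\[
\Omega_k:=\{1\}\cup\{w_j\mid j\text{ is special and }\alpha_j\in W\alpha_k\}
\]
is a subgroup of $W$ isomorphic to the fundamental group. For these facts, apply
\cite[VI, \S2.3]{bourbaki} to $\Phi$ or its dual. The possibilities are as follows.
\[
\begin{array}{c|ccccc}
\text{type}&A_{n-1}&B_n,\ C_n&D_n&E_6&E_7\\ \hline
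\text{special nodes}&1,\dots,n-1&1,\ n&1,\ n-1,\ n&1,\ 6&7\\
|\Omega_k|&n&2&4&3&2
\end{array}
\]

\section{Multiplication by an extremal coordinate}

A twist multiplies the operator of conjugation by a homogeneous element by a scalar
in each degree. In this section we compute the determinant of conjugation by an
extremal coordinate, and deduce a formula for any cocycle that realises an element
of $W$. The filtration that we use is in the spirit of Gorelik's work on translated
Bruhat cells, \cite{gorelik}.

Fix $u\in W$ and set $\Psi_u:=-u\Phi_S$. For $\gamma\in Q$, let $p(\gamma)$ be the
number of multisets of elements of $\Psi_u$ with sum $\gamma$. Define $p^+$ and
$p^-$ in the same way, using only the positive, respectively negative, roots in
$\Psi_u$. Comparison with the parabolic Verma module shows that
\begin{equation}\label{eq-stable}
\dim V(\lambda)_{u\lambda+\gamma}=p(\gamma)
\end{equation}
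when $\lambda\in\Lambda$ is {\em large}, by which we mean that all the
$\pair{\lambda}{\alpha_k}$ with $k\in S$ exceed a bound depending on $\gamma$.

For $\kappa\in\Lambda$ and $y\in V(\kappa)^*$, the transposes of left and right
multiplication by $y$ are the maps $L_y:=(y\otimes1)\iota$ and
$R_y:=(1\otimes y)\iota$ from $V(\lambda+\kappa)$ to $V(\lambda)$. List the
nonnegative elements of $Q$ as $\eta_0=0,\eta_1,\eta_2,\dots$ in order of
nondecreasing height, and set
\[
\cn_j:=\sum_{l\le j}U^+_{\gamma+\eta_l}U^-_{-\eta_l}e_{u\lambda},\qquad \cn_{-1}:=0.
\]
As $V(\lambda)=U^+U^-e_{u\lambda}$, these spaces exhaust
$V(\lambda)_{u\lambda+\gamma}$.

\begin{lemma}\label{lemma-filtration}
Set $x:=x_{u\kappa}$, $e:=e_{u\lambda}$, $e':=e_{u(\lambda+\kappa)}$ and
$\eta:=\eta_j$. Let $a\in U^+_{\gamma+\eta}$ and $b\in U^-_{-\eta}$.
\begin{itemize}
\item[(i)] Modulo $\cn_{j-1}$, we have $abe\equiv bae$ and
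\[
L_x(abe')\equiv q^{(u\kappa,\gamma+\eta)}abe,\qquad
R_x(abe')\equiv q^{-(u\kappa,\eta)}abe.
\]
\item[(ii)] For large $\lambda$, the rule $ae\otimes be\mapsto abe$ defines an
isomorphism
\[
U^+_{\gamma+\eta}e\otimes U^-_{-\eta}e\longrightarrow\cn_j/\cn_{j-1},
\]
and these spaces have dimension $p^+(\gamma+\eta)p^-(-\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first congruence follows from the commutation relations between divided
powers of the $E_i$ and $F_i$. For the others, recall that
\[
\Delta(U^+_\xi)\subseteq\sum_{\xi'}U^+_{\xi'}K_{\xi-\xi'}\otimes U^+_{\xi-\xi'},\qquad
\Delta(U^-_{-\eta})\subseteq\sum_{\eta'}U^-_{-\eta'}\otimes U^-_{\eta'-\eta}K_{\eta'}^{-1}.
\]
Apply $x\otimes1$ to $\Delta(a)\Delta(b)(e_{u\kappa}\otimes e)$. Only terms with
$\xi'=\eta'$ survive, and those with $\eta'\neq0$ lie in $\cn_{j-1}$. The remaining
term comes from $(K_{\gamma+\eta}\otimes a)(1\otimes b)$. In the same way, $R_x$ is
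given modulo $\cn_{j-1}$ by the term $(a\otimes1)(b\otimes K_\eta^{-1})$.

(ii) By the first congruence, the map is well defined, and it is clearly onto. We
may change $u$ within its coset modulo the stabiliser of $\rho$. Take $u$ minimal,
so that $\Phi^+\cap u\Phi^-=\Phi^+\cap\Psi_u$, and use a basis from (F3) in which
these roots come first. Any other positive root $\alpha$ has $u^{-1}\alpha>0$, so
the positive divided powers of its root vector kill $e$. Hence
$\dim U^+_{\gamma+\eta}e\le p^+(\gamma+\eta)$. Taking $u$ maximal, and using a
basis of $U^-$ in which the roots in $\Phi^+\cap uw_0\Phi^-$ come first, gives
$\dim U^-_{-\eta}e\le p^-(-\eta)$. Since
$\sum_\eta p^+(\gamma+\eta)p^-(-\eta)=p(\gamma)$, equation \eqref{eq-stable} forces
each of the maps to be bijective, with the stated dimensions.
\end{proof}

By (i), the maps $L_x$ and $R_x$ are surjective, and each sends $U^+e'$ onto
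$U^+e$. Suppose that $\lambda$ is large. Then they are bijections
$V(\lambda+\kappa)_{u(\lambda+\kappa)+\gamma}\to V(\lambda)_{u\lambda+\gamma}$, and
$L_xR_x^{-1}$ acts on $\cn_j/\cn_{j-1}$ as the scalar
$q^{(u\kappa,\gamma+2\eta_j)}$. Therefore, on $V(\lambda)_{u\lambda+\gamma}$,
\begin{equation}\label{eq-det}
\det(L_xR_x^{-1})=\prod_M\prod_{\alpha\in M}q^{\sgn(\alpha)(u\kappa,\alpha)},
\end{equation}
where $M$ runs over the multisets in $\Psi_u$ with sum $\gamma$.

For $w\in W$, set
\[
f(\alpha)=f_w(\alpha):=\tfrac12\bigl(\sgn(\alpha)-\sgn(w\alpha)\bigr).
\]
This is an odd function on $\Phi$. On $\Phi^+$ it is the indicator function of the
inversion set of $w$; so it determines $w$.

\begin{proposition}\label{proposition-key}
Suppose that $w\in W$ is realised by $c$. Then, for all $k\in S$, $u\in W$ and
$\alpha\in\Phi_S$,
\[
\bar c\bigl((\omega_k,u\omega_k),u\alpha\bigr)=q_k^{2n_k(\alpha)f(u\alpha)}.
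\]
\end{proposition}

\begin{proof}
Take $\kappa=\omega_k$ and $s:=(\kappa,u\kappa)$. Passing from $A$ to $T_c(A)$
multiplies the operator $L_xR_x^{-1}$ in degree $t:=(\lambda,u\lambda+\gamma)$ by
$\bar c(s,t)$. The realising isomorphism identifies the result with the operator
for $A$ that is attached to $wu$ and $w\gamma$. By \eqref{eq-det},
\[
\bar c(s,t)^{p(\gamma)}\prod_M\prod_{\alpha\in M}q^{2f(\alpha)(u\kappa,\alpha)}=1
\]
for large $\lambda$. The case $\gamma=0$ gives $\bar c(s,(\lambda,u\lambda))=1$.
Hence $\bar c(s,t)=\prod_{\alpha\in M}\bar c(s,\alpha)$ for each $M$, and so
\[
\prod_M\prod_{\alpha\in M}h(\alpha)=1,\qquad\text{where }
h(\alpha):=\bar c(s,\alpha)q^{2f(\alpha)(u\kappa,\alpha)}.
\]
When $\gamma\in\Psi_u$, one of the multisets is $\{\gamma\}$, and the others involve
only roots $\alpha$ with $|(u\rho,\alpha)|<|(u\rho,\gamma)|$. By induction,
$h(\gamma)=1$. Now take $\gamma=-u\alpha$.
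\end{proof}

\section{Most of the Weyl group is not realised by a twist}

Fix $w\in W(A)$, and set $f:=f_w$ and $\zeta_k:=q_k^2$. The left side in
Proposition~\ref{proposition-key} is multiplicative in $\alpha$. Thus, for any
integer relation among roots in $\Phi_S$, any $k\in S$ and any $u\in W$,
\begin{equation}\label{eq-relation}
\sum m_\alpha\alpha=0\quad\Longrightarrow\quad
\zeta_k^{\sum m_\alpha n_k(\alpha)f(u\alpha)}=1.
\end{equation}
Under \eqref{H}, an equation $\zeta_k^a=1$ with $|a|\le2$ gives $a=0$. We use this
repeatedly.

We also use the following observation. Given distinct nodes $k$ and $l$, apply to
$\alpha_k$, in turn, the reflections at the interior nodes of the path from $k$ to
$l$. This produces a positive root $\alpha$ with
\begin{equation}\label{eq-path}
\alpha\in W\alpha_k,\qquad n_k(\alpha)=1,\qquad n_l(\alpha)=0,\qquad
(\alpha,\alpha_l)<0.
\end{equation}

\begin{lemma}\label{lemma-lengths}
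Assume \eqref{H}. If $f$ vanishes on $W\alpha_k$ for some $k\in S$, then $w=1$.
\end{lemma}

\begin{proof}
We may suppose that there is a simple root $\beta=\alpha_l$ of the other length.
Take $\alpha$ as in \eqref{eq-path}, and let $r\in\{2,3\}$ be the ratio of the
squared lengths.

If $\alpha$ is short, then so is $\alpha+\beta$, while $r\alpha+\beta$ is long. The
relation $(r\alpha+\beta)=(r-1)\alpha+(\alpha+\beta)$ gives
$\zeta_k^{rf(u(r\alpha+\beta))}=1$ for all $u$. As $\zeta_k^r=q_\beta^2\neq1$, the
function $f$ vanishes on long roots too.

If $\alpha$ is long, then so is $\alpha+r\beta$. The relation
$\alpha+(\alpha+r\beta)=(\alpha+\beta)+(\alpha+(r-1)\beta)$ gives
\[
f(u(\alpha+\beta))+f(u(\alpha+(r-1)\beta))=0.
\]
For $r=2$, this shows that $f$ vanishes on short roots. For $r=3$, take $u=1$ and
$u=s_\alpha$. As $f\ge0$ on $\Phi^+$, it vanishes at $\alpha+\beta$,
$\alpha+2\beta$ and $\beta$, which are the positive short roots of $G_2$.
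\end{proof}

\begin{lemma}\label{lemma-nonspecial}
Assume \eqref{H}. Unless $S$ consists of a single special node, $w=1$.
\end{lemma}

\begin{proof}
Suppose that $k,l\in S$ are distinct. Take $\alpha$ as in \eqref{eq-path}, and set
$\beta:=\alpha_l$. Apply \eqref{eq-relation}, for $k$ and for $l$, to the roots
$\alpha,\beta,\alpha+\beta$. We obtain $f(u\alpha)=f(u(\alpha+\beta))=f(u\beta)$ for
all $u$. Replacing $u$ by $us_\beta$ gives $f(us_\beta\alpha)=-f(u\alpha)$. However,
$s_\beta\alpha$ is $\alpha$ plus a multiple of $\beta$, so \eqref{eq-relation} for
$k$ gives $f(us_\beta\alpha)=f(u\alpha)$. Thus $f$ vanishes on $W\alpha_k$.

Now suppose that $S=\{k\}$, with $k$ not special. Choose $\xi\in W\alpha_k$ of least
height such that $n_k(\xi)\ge2$. Some simple reflection lowers $\xi$, and by
minimality it is $s_k$. As $\xi$ and $\alpha:=\alpha_k$ have the same length,
$\beta:=s_k\xi=\xi-\alpha$, and $n_k(\beta)=1$. The roots $\alpha$, $\beta$ and
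$\gamma:=-\xi$ have sum zero and are permuted cyclically by $s_\alpha s_\beta$. By
\eqref{eq-relation},
\[
\zeta_k^{f(u\alpha)+f(u\beta)+2f(u\gamma)}=1,
\]
and the same holds after a cyclic permutation. Hence
$f(u\alpha)=f(u\beta)=f(u\gamma)$. Both signs occur among $u\alpha,u\beta,u\gamma$,
so this common value is zero.

In both cases Lemma~\ref{lemma-lengths} applies.
\end{proof}

\begin{lemma}\label{lemma-special}
Assume \eqref{H}. If $S=\{k\}$ with $k$ special, and $A$ is not a quantum affine
space, then $w\in\Omega_k$.
\end{lemma}

\begin{proof}
It is enough to show that $f(\alpha)$ is a linear function of $\alpha$ when
$\alpha_k$ is long or $\Phi$ is simply laced, and of $\alpha^\vee$ otherwise. For
example, in the first case $f=\sum f(\alpha_i)n_i$ is at most $1$ on the highest
root. So either $f=0$, or $f=n_j$ with $j$ special and $\alpha_j\in W\alpha_k$; that
is, $w=1$ or $w=w_j$. The second case is dual.

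Suppose that $\Phi$ is simply laced. There is a subsystem of type $A_3$ with a base
$\beta_1,\beta_2,\beta_3$ of positive roots on which $n_k$ takes the values $0,1,0$.
In type $A$, take $\alpha_{k-1},\alpha_k,\alpha_{k+1}$. In types $D$ and $E$, let
$\beta_2$ be the sum of the simple roots on the path from $k$ to the branch node,
and let $\beta_1,\beta_3$ be the two other neighbours of the branch node. Write
$\beta_a=\xi_a-\xi_{a+1}$, fix $u\in W$, and set
\[
f_{ab}:=f(u(\xi_a-\xi_b)),\qquad \partial_{abc}:=f_{ab}+f_{bc}+f_{ca}.
\]
The signs of three roots with sum zero add up to $\pm1$, so
$\partial_{abc}\in\{0,\pm1\}$. Apply \eqref{eq-relation} to
\[
(\xi_1-\xi_3)+(\xi_2-\xi_4)=(\xi_1-\xi_4)+(\xi_2-\xi_3).
\]
As $W$ contains all permutations of the $\xi_a$, we obtain
\begin{equation}\label{eq-triples}
\zeta_k^{\partial_{abc}}=\zeta_k^{\partial_{abd}}
\qquad\text{for distinct }a,b,c,d.
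\end{equation}
Note that \eqref{H} has not been used in deriving this. Now $\partial_{abc}$ is
invariant under cyclic permutations; so \eqref{eq-triples} links the triple $123$ to
$124=412$, then to $413=134$, and then to $132$. Since
$\partial_{132}=-\partial_{123}$, it follows from \eqref{H} that $\partial_{123}=0$.
All subsystems of type $A_2$ are conjugate under $W$. Hence $f$ is additive on each
of them, and so is linear.

Otherwise, $\Phi$ has type $B_n$ or $C_n$. The roots in each coordinate plane form a
system of type $B_2$, and these systems are conjugate. Take $\alpha$ and
$\beta=\alpha_l$ as in the proof of Lemma~\ref{lemma-lengths}. Apply
\eqref{eq-relation} to $\alpha+(\alpha+2\beta)=2(\alpha+\beta)$ if $\alpha$ is long,
and to $\alpha+(\alpha+\beta)=(2\alpha+\beta)$ if $\alpha$ is short. In either case,
\[
\zeta_k^{f(\gamma)-2f(\gamma')+f(\gamma'')}=1
\]
whenever $\gamma,\gamma',\gamma''$ are consecutive roots around a coordinate plane,
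with $\gamma\in W\alpha_k$. List the positive roots of such a plane consecutively as
$\gamma_1,\dots,\gamma_4$, with $\gamma_1\in W\alpha_k$. The triple
$\gamma_1,\gamma_2,\gamma_3$ gives $f(\gamma_1)=f(\gamma_2)=f(\gamma_3)$, since these
values lie in $\{0,1\}$. The triple $\gamma_3,\gamma_4,-\gamma_1$ then gives
$f(\gamma_4)=0$. So, on this plane, $f$ is linear in the root if $\gamma_1$ is long,
and in the coroot if $\gamma_1$ is short. Consequently, $f$ agrees everywhere with
the linear function determined by its values on the coordinate axes.
\end{proof}

\section{Twisting at a special node}

In this section $S=\{k\}$, where $k$ is special, and $q$ is arbitrary. Set
$\omega:=\omega_k$, $\varphi:=\varphi_k$, $v_k:=v^{(\alpha_k,\alpha_k)/2}$ and
$V:=V_\cz(\omega)$. Every weight $\nu$ of $V$ satisfies
$|\pair{\nu}{\varphi}|\le1$. Fix $w=w_j\in\Omega_k$. Set $\alpha_0:=-\varphi$, and
define $\tau$ by $w\alpha_i=\alpha_{\tau(i)}$. Thus $\tau(j)=0$, and we set
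$j':=\tau(0)$. Below, $i$ always denotes a node of the finite diagram.

The operator $F_0$ in the next lemma plays the role of the extra Chevalley generator
on a Kirillov--Reshetikhin module, see \cite{chari}. In type $A$, the link between
these modules and cyclic symmetry is well known, see \cite{lam}. We construct what we
need directly, over $\cz$.

\begin{lemma}\label{lemma-degree-one}
There is a $\cz$-linear automorphism $\Theta_1$ of $V$ such that
\begin{itemize}
\item[(i)] $\Theta_1(V_\nu)=V_{w\nu}$ for all $\nu$, and $\Theta_1e_\mu=e_{w\mu}$ for
$\mu\in W\omega$;
\item[(ii)] $\Theta_1$ intertwines $E_i,F_i$ with $E_{\tau(i)},F_{\tau(i)}$, for
$i\neq j$;
\item[(iii)] $F_0:=\Theta_1F_j\Theta_1^{-1}$ commutes with every $E_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Restrict $V\otimes\qv$ to the Levi subalgebra obtained by deleting the node $j$. Each
simple summand is a sum of weight spaces, and has its highest and lowest weights in
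$W\omega$. This is clear if $\omega$ is minuscule. Otherwise $j=k$, and there are two
cases. For the node $1$ of $B_n$, the summands have highest weights
$\epsilon_1,\epsilon_2,-\epsilon_1$. For the node $n$ of $C_n$, they have highest
weights $\epsilon_1+\dots+\epsilon_a-\epsilon_{a+1}-\dots-\epsilon_n$, for
$0\le a\le n$. In both cases, the summands are separated by the value of
$n_j(\omega-\nu)$.

Define $\Theta_1$ by multiplying $\mathbf T_w$ on each summand by a unit of $\cz$,
chosen so that $\Theta_1e_\mu=e_{w\mu}$ for the highest weight $\mu$ of that summand.
Then (ii) follows from (F3), and (i) follows from (ii) and (F1). In particular, for
$\mu\in W\omega$,
\begin{equation}\label{eq-F0}
F_0e_\mu=e_{\mu+\varphi}\ \text{ if }\pair{\mu}{\varphi}=-1,\qquad
F_0e_\mu=0\ \text{ otherwise}.
\end{equation}
Also, $F_0$ commutes with $E_i$ for $i\neq j'$, and the $e_\mu$ generate
$V\otimes\qv$ under these $E_i$.

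Set $\mu_0:=w_0\omega$ and $b_i:=-\pair{\mu_0}{\alpha_i}$. As $\varphi$ is dominant,
$\pair{\mu_0+\varphi}{\alpha_i}\ge-b_i$. Thus $\mu_0+\varphi+(b_i+1)\alpha_i$ is
longer than $\mu_0+\varphi\in W\omega$, and $E_i^{b_i+1}e_{\mu_0+\varphi}=0$. By
(F1), there is an endomorphism $Z$ of $V\otimes\qv$ that commutes with all the $E_i$
and sends $e_{\mu_0}$ to $e_{\mu_0+\varphi}$. It raises weights by $\varphi$. To
prove (iii), it is enough to show that $Z$ satisfies \eqref{eq-F0}, for then $Z=F_0$.

If $\pair{\mu}{\varphi}\ge0$, then $\mu+\varphi$ is too long to be a weight, and
$Ze_\mu=0$. Suppose that $\pair{\mu}{\varphi}=-1$ and $\mu\neq\mu_0$, and choose $i$
with $a:=\pair{\mu}{\alpha_i}>0$. Then
\[
-1\le\pair{s_i\mu}{\varphi}=-1-a\pair{\alpha_i}{\varphi};
\]
so $(\alpha_i,\varphi)=0$. By induction on the height of $\mu-\mu_0$,
\[
Ze_\mu=E_i^{(a)}Ze_{s_i\mu}=E_i^{(a)}e_{s_i\mu+\varphi}=e_{\mu+\varphi}.\qedhere
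\]
\end{proof}

Identify $V_\cz(d\omega)$ with its image $C_d$ in $V^{\otimes d}$. Define an
automorphism $\Theta_d$ of $V^{\otimes d}$ by
\[
\Theta_d:=v_k^{\,2\sum_{a=1}^d(d-a)\,n_j(\omega-\nu_a)}\;\Theta_1^{\otimes d}
\qquad\text{on }V_{\nu_1}\otimes\dots\otimes V_{\nu_d}.
\]

\begin{lemma}\label{lemma-cartan}
$\Theta_d(C_d)=C_d$.
\end{lemma}

\begin{proof}
By (F2), $C_d=V^{\otimes d}\cap(C_d\otimes\qv)$. So it is enough to show that
$\Theta_d$ maps the finite dimensional space $C_d\otimes\qv$ into itself. We work
over $\qv$.

For $i\neq j$ we have $\Theta_dF_i\Theta_d^{-1}=F_{\tau(i)}$, while
\[
G:=\Theta_dF_j\Theta_d^{-1}
=\sum_{a=1}^dv_k^{2(d-a)}\,1^{\otimes(a-1)}\otimes F_0\otimes K_\varphi^{\otimes(d-a)}.
\]
Now $C_d$ is generated from $e_\omega^{\otimes d}$ by the $F_i$, and
$\Theta_de_\omega^{\otimes d}=e_{w\omega}^{\otimes d}\in C_d$. Hence it suffices to
prove that $G(C_d)\subseteq C_d$.

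The element $E_i$ acts as
$\sum_bK_i^{\otimes(b-1)}\otimes E_i\otimes1^{\otimes(d-b)}$. Its $b$th term commutes
with the $a$th term of $G$. This is obvious for $b<a$, and follows from
Lemma~\ref{lemma-degree-one}(iii) for $b=a$. For $b>a$, the factors
$v^{(\alpha_i,\varphi)}$ and $v^{-(\alpha_i,\varphi)}$ that arise in positions $a$
and $b$ cancel. So $G$ commutes with every $E_i$, and we need only show that
$Ge^{\otimes d}\in C_d$, where $e:=e_{\mu_0}$.

For $y\in V$, set
\[
\Sigma(y):=\sum_{a=1}^dv_k^{d-a}\,e^{\otimes(a-1)}\otimes y\otimes e^{\otimes(d-a)}.
\]
As $K_\varphi e=v_k^{-1}e$, we have $Ge^{\otimes d}=\Sigma(e_{\mu_0+\varphi})$. Let
$k'$ be the special node with $\mu_0=-\omega_{k'}$. Then
\[
\Sigma(e_{\mu_0+\alpha_{k'}})=v_k^{d-1}E_{k'}e^{\otimes d}\in C_d.
\]
For $i\neq k'$, we have $E_ie=0$ and $K_ie=e$; so $E_i\Sigma(y)=\Sigma(E_iy)$.
Finally, $w_{0,k'}$ sends $\mu_0+\alpha_{k'}$ to $\mu_0+\varphi$, and the first of
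these weights is antidominant for the nodes $i\neq k'$. Hence $e_{\mu_0+\varphi}$ is
obtained from $e_{\mu_0+\alpha_{k'}}$ by applying divided powers of these $E_i$.
Therefore $\Sigma(e_{\mu_0+\varphi})\in C_d$.
\end{proof}

\begin{theorem}\label{theorem-existence}
Let $\k$ be any field and $q\in\k^*$. Suppose that $S=\{k\}$ with $k$ special, and
let $w_j\in\Omega_k$. Then $w_j$ is realised by the bicharacter
\[
c_j\bigl((d\omega_k,\nu),(d'\omega_k,\nu')\bigr):=q_k^{\,2d'\,n_j(d\omega_k-\nu)}.
\]
The isomorphism $\theta:T_{c_j}(A)\to A$ can be chosen so that
$\theta(x_\mu)=x_{w_j\mu}$ for all $\mu\in W\omega_k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma-cartan}, $\Theta_d$ specialises to a linear automorphism of
$V(d\omega)$ that sends weight $\nu$ to weight $w_j\nu$. Set
$\theta(a):=a\circ\Theta_d^{-1}$ for $a\in V(d\omega)^*$. By definition,
\[
\Theta_{d+d'}=v_k^{2d'n_j(d\omega-\nu)}\,\Theta_d\otimes\Theta_{d'}
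\qquad\text{on }(V^{\otimes d})_\nu\otimes V^{\otimes d'}.
\]
Thus $\theta(a)\theta(b)=c_j(s,t)\theta(ab)$ for $a,b$ of degrees $s,t$. The last
claim is Lemma~\ref{lemma-degree-one}(i).
\end{proof}

Together with the previous section, this determines $W(A)$ for arbitrary $S$.

\begin{theorem}\label{theorem-classification}
Let $A$ be any quantum flag variety, and assume \eqref{H}. Then
\[
W(A)=\begin{cases}
W&\text{if $A$ is a quantum affine space},\\
\Omega_k&\text{if $S=\{k\}$ with $k$ special, and $A$ is not a quantum affine space},\\
\{1\}&\text{in all other cases}.
\end{cases}
\]
\end{theorem}

\begin{proof}
In a quantum affine space, the degrees of the generators form a basis of $\Gamma$. So
$A$ is a twist of a commutative polynomial ring, and every permutation is realised.
The other cases follow from Lemmas~\ref{lemma-nonspecial} and~\ref{lemma-special} and
Theorem~\ref{theorem-existence}.
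\end{proof}

\section{Isomorphisms between twists}

Let $S$ be arbitrary again. The group $\ch:=\operatorname{Hom}(\Gamma,\k^*)$ acts on
every twist of $A$. We show that it is a maximal torus of automorphisms, so that a
graded isomorphism between twists can be adjusted to permute the homogeneous
components. For quantum nilpotent algebras, maximal tori were determined by Goodearl
and Yakimov, \cite{gy}. Our argument passes along a chain of Schubert varieties, one
step of Feigin's homomorphism at a time; see \cite{berenstein} for that homomorphism.

Choose $u_0=1$ and $u_l=s_{i_l}u_{l-1}$, for $1\le l\le N$, such that
$(u_{l-1}\rho,\alpha_{i_l})>0$ and $u_N\rho=w_0\rho$. Every node occurs among the
$i_l$, because $\rho-w_0\rho$ is dominant and nonzero. Set
\[
D_l(\lambda):=U^+e_{u_l\lambda},\qquad B_l:=\bigoplus_{\lambda\in\Lambda}D_l(\lambda)^*.
\]
These form a chain of factor algebras $A=B_N\to\dots\to B_0$, and $B_0$ is
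commutative. Fix a large multiple $\kappa$ of $\rho$. By
Lemma~\ref{lemma-filtration}(ii), the vectors $F_{i_l}e_{u_{l-1}\kappa}$ and
$E_{i_l}e_{u_l\kappa}$ are nonzero for all $l$.

For a fixed $l\ge1$, write $i:=i_l$, $F:=F_i$ and $u:=u_{l-1}$. Since
$F^{(r)}e_{u_l\lambda}=0$ for $r>0$, the commutation relations show that
$D_l(\lambda)$ is stable under the $F^{(r)}$. They also show that
$\sum_rF^{(r)}D_{l-1}(\lambda)$ is stable under $U^+$. Hence
\[
D_l(\lambda)=\sum_{r\ge0}F^{(r)}D_{l-1}(\lambda).
\]
For $a\in B_l$, let $a_r\in B_{l-1}$ be the restriction of $a\circ F^{(r)}$. The
$a_r$ determine $a$. Define $\ord(a)$ to be the least $r$ with $a_r\neq0$, with
$\ord(0)=\infty$. The kernel of $B_l\to B_{l-1}$ consists of the elements of positive
order. From $\Delta(F^{(n)})=\sum_{r+s=n}q_i^{rs}F^{(r)}\otimes F^{(s)}K_i^{-r}$, we
obtain, for $b$ of weight $\nu$,
\begin{equation}\label{eq-feigin}
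(ab)_n=\sum_{r+s=n}q_i^{-rs}q^{-r(\alpha_i,\nu)}a_rb_s.
\end{equation}

The weight spaces of $D_l(\kappa)$ with weights in $u\kappa+\mz\alpha_i$ have
dimension at most one. Let $x\in B_l$ be the image of $x_{u\kappa}$, and let
$y\in B_l$ be the element of degree $(\kappa,u\kappa-\alpha_i)$ with
$y(Fe_{u\kappa})=1$. For weight reasons, $x_0=y_1$ is the image of $x_{u\kappa}$ in
$B_{l-1}$, and all other $x_r$ and $y_r$ vanish. Multiplication by $x_0$ on either
side is injective on $B_{l-1}$, by the remark after Lemma~\ref{lemma-filtration}. So
right multiplication by $x$ preserves the order of a homogeneous element, while right
multiplication by $y$ raises it by one.

\begin{lemma}\label{lemma-order}
A homogeneous element $a\in B_l$ has $\ord(a)\ge n$ if and only if
$ax^h\in B_ly^n$ for some $h$.
\end{lemma}

\begin{proof}
One direction is clear. For the other, fix $\gamma$ and let $\lambda$ be large.
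Suppose that the elements $m_r\in D_{l-1}(\lambda)_{u\lambda+\gamma+r\alpha_i}$ are
not all zero. Apply Lemma~\ref{lemma-filtration} with $\eta=r\alpha_i$, for the
largest $r$ such that $m_r\neq0$. As $-\alpha_i\in\Psi_u$, we have
$p^-(-r\alpha_i)=1$, and it follows that $\sum_rF^{(r)}m_r\neq0$. Dually, an element
$b\in B_l$ of degree $(\lambda,u\lambda+\gamma)$ can be found with arbitrarily
prescribed components $b_r$ of the appropriate degrees.

Now let $\ord(a)\ge n$, and take $h$ large. Choose $b$ so that each $b_r$ is a scalar
multiple of $a_{r+n}x_0^{h-n}$. By \eqref{eq-feigin}, the scalars can be chosen to
give $by^n=ax^h$.
\end{proof}

\begin{lemma}\label{lemma-unique}
Let $\sigma:T_c(A)\to A$ be an isomorphism that preserves $\Gamma$-degrees. Then
$\sigma$ induces isomorphisms $T_c(B_l)\to B_l$ that preserve the order, and
$\bar c=1$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ induces an isomorphism for $B_l$. It multiplies $x$ and $y$ by
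scalars, and the condition in Lemma~\ref{lemma-order} is unaffected by twisting. So
$\sigma$ preserves the order and descends to $B_{l-1}$. This proves the first claim,
by downward induction.

Let $b\in B_l$ be homogeneous of order $0$ and weight $\nu$. By \eqref{eq-feigin},
both $ybx$ and $xby$ have order $1$, and $ybx-z\,xby$ has order at least $2$ precisely
when $z=q^{-(\alpha_i,\nu+u\kappa)}$. The same value of $z$ works for $\sigma(b)$, and
so $y*b*x-z\,x*b*y$ has order at least $2$. Thus the twist multiplies $ybx$ and $xby$
by the same scalar; that is,
\[
\bar c(\deg y-\deg x,\ \deg b+\deg x)=1.
\]
This includes the case $b=1$. Hence $\bar c(\alpha_{i_l},-)$ is trivial on the group
generated by the degrees that occur in $B_{l-1}$. That group contains each
$(\lambda,\lambda)$, and each $\alpha_{i_p}$ with $p<l$. Also, $\bar c$ is trivial on
pairs $(\lambda,\lambda),(\lambda',\lambda')$, since $T_c(B_0)\cong B_0$ is
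commutative. As the $(\lambda,\lambda)$ and the $\alpha_{i_l}$ generate $\Gamma$, we
have $\bar c=1$.
\end{proof}

Consequently, any two cocycles that realise a given $w\in W(A)$ have the same
commutator. We denote it by $b_w$. Thus $b_1=1$, and $b_{w_j}=\bar c_j$ in the setting
of Theorem~\ref{theorem-existence}.

\begin{lemma}\label{lemma-torus}
Suppose that $q_\alpha^2\neq1$ for all $\alpha\in\Phi$. Then every diagonalisable
automorphism $\sigma$ of $A$ that preserves $\Gamma$-degrees lies in $\ch$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-unique}, $\sigma$ acts on each $B_l$; so its transpose $\sigma'$
acts on each $D_l(\lambda)$. Fix $l\ge1$. We first claim that there is a scalar $z$,
independent of $\lambda$, such that
\begin{equation}\label{eq-normalise}
\sigma'F=zF\sigma'\quad\text{on }D_l(\lambda).
\end{equation}
For $a\in U^+_\xi$, let $r(a)K_i\otimes E_i$ and $E_iK_{\xi-\alpha_i}\otimes r'(a)$ be
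the components of $\Delta(a)$ whose second, respectively first, factor has weight
$\alpha_i$. By \cite[6.14 and 6.17]{jantzen},
\[
(q_i-q_i^{-1})(aF-Fa)=r(a)K_i-K_i^{-1}r'(a).
\]
Let $x',y'\in B_l$ be the homogeneous elements dual to $e_{u_l\kappa}$ and
$E_ie_{u_l\kappa}$. With $e:=e_{u_l\lambda}$ and $e':=e_{u_l(\lambda+\kappa)}$, we have
\[
R_{x'}(ae')=ae,\qquad R_{y'}(ae')=r(a)K_ie,\qquad
L_{y'}(ae')=q^{(\xi-\alpha_i,u_l\kappa)}r'(a)e.
\]
Since $Fe=0$, on each weight space of $D_l(\lambda+\kappa)$ there is an integer $m$
such that
\[
(q_i-q_i^{-1})FR_{x'}=q^mL_{y'}-R_{y'}.
\]
Now $\sigma(x')=z_1x'$ and $\sigma(y')=z_2y'$ for some scalars. Hence
$R_{x'}\sigma'=z_1\sigma'R_{x'}$, and similarly for $L_{y'}$ and $R_{y'}$ with $z_2$.
As $q_i^2\neq1$ and $R_{x'}$ maps onto $D_l(\lambda)$, this gives \eqref{eq-normalise}
with $z=z_1/z_2$.

We show by induction that $\sigma$ acts on $B_l$ as an element of $\ch$. This is clear
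for $B_0$. Suppose that $\sigma$ acts on $B_{l-1}$ as $\chi\in\ch$. We can arrange
that $\sigma(y)=\chi(\deg y)y$, as follows. If $i\notin\{i_1,\dots,i_{l-1}\}$, then
$(\lambda,\nu)\mapsto n_i(\lambda-\nu)$ vanishes on the degrees of $B_{l-1}$ and takes
the value $1$ on $\deg y$; so we may adjust $\chi$. If $i=i_p$ with $p<l$, then
$e_{u_{p-1}\kappa}$ and $Fe_{u_{p-1}\kappa}$ are nonzero vectors in $D_{l-1}(\kappa)$.
Thus $z=\chi(-\alpha_i)$, and applying \eqref{eq-normalise} to $e_{u\kappa}$ gives the
required equality.

Let $a\in B_l$ be a homogeneous eigenvector of order $n$, and write $ax^h=by^n$. The
element $b$ is unique, so it is a homogeneous eigenvector. It has order $0$, so its
eigenvalue is $\chi(\deg b)$. Therefore the eigenvalue of $a$ is $\chi(\deg a)$. As
$\sigma$ is diagonalisable, it acts on $B_l$ as $\chi$.
\end{proof}

\begin{theorem}\label{theorem-iso}
Let $A$ be any quantum flag variety, and assume \eqref{H}. Then $T_c(A)$ and
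$T_{c'}(A)$ are isomorphic as $\Lambda$-graded algebras if and only if
\[
\bar c=b_w\cdot(\delta w)^*\bar c'
\]
for some $w\in W(A)$ and some diagram automorphism $\delta$ that fixes every node of
$S$. If $|S|=1$, the same condition is equivalent to isomorphism as ungraded algebras.
\end{theorem}

\begin{proof}
The condition is sufficient, by \eqref{eq-transport}. The last sentence follows from
\cite{bz}: connected graded algebras that are finitely generated in degree one, and are
isomorphic, are isomorphic as graded algebras.

Let $\psi:T_c(A)\to T_{c'}(A)$ be a $\Lambda$-graded isomorphism. By
Theorem~\ref{theorem-classification} and Lemma~\ref{lemma-unique}, the group $W(A)$ and
the $b_w$ are unchanged by field extension. So we may assume that $\k$ is algebraically
closed. The $\Lambda$-graded automorphisms of any twist form a closed subgroup of
$\prod_{k\in S}GL(V(\omega_k)^*)$ that contains the torus $\ch$. A torus containing
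$\ch$ consists of diagonalisable automorphisms that preserve $\Gamma$-degrees, and these
are also automorphisms of $A$. By Lemma~\ref{lemma-torus}, $\ch$ is a maximal torus. As
maximal tori are conjugate, we may assume that $\psi\ch\psi^{-1}=\ch$.

Then $\psi$ permutes the homogeneous components by an automorphism of $\Gamma$ of the
form $(\lambda,\nu)\mapsto(\lambda,g\nu+\xi(\lambda))$, where $g\in GL(Q)$ and $\xi$ is
linear. The weights of $V(\lambda)$, counted with multiplicity, have sum zero; so
$\xi=0$. Thus $g$ preserves the character of each $V(\lambda)$, and hence the set
$W\lambda$ of vertices of its weight polytope. If $gu\rho=u'\rho$, then
\eqref{eq-stable}, for large multiples of $\rho$, shows that $g$ carries the function
$p$ for $u$ to the function $p$ for $u'$. This function determines $\Psi_u$, by
induction on $|(u\rho,\gamma)|$. So $g\Psi_u=\Psi_{u'}$. As $\Phi=\bigcup_u\Psi_u$, the
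map $g$ is an automorphism of $\Phi$.

Write $g=\delta w$, with $\delta$ a diagram automorphism and $w\in W$. For $k\in S$, we
have $g\omega_k\in W\omega_k$, and so $\delta$ fixes $k$. Now $\psi$ realises $g$ by the
cocycle $c/g^*c'$. Composing with the automorphism of $A$ given by $\delta^{-1}$ shows
that this cocycle realises $w$. Hence $w\in W(A)$ and $\bar c/g^*\bar c'=b_w$.
\end{proof}

\section{The quantum grassmannian}

Let $A=\oqgmn$, with $q$ arbitrary. Here $w_{n-1}=(12\dots n)$, and
Theorem~\ref{theorem-existence} says that, for
\[
c_{n-1}(s,t)=q^{2s_n(t_1+\dots+t_n)/m},
\]
there is an isomorphism $T_{c_{n-1}}(A)\to A$ that sends $[I]$ to $[I+1]$, with indices
read modulo $n$. The exponent is an integer on $\Gamma\times\Gamma$. For a generic
parameter, this is a variant of the normalisation in \cite{li}.

The root of $q^2$ in \cite{ll} is needed precisely because the cocycle there is defined
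on all of $\mz^n$. Indeed, suppose that a cocycle $c$ on $\mz^n$ realises $(12\dots n)$.
By Lemma~\ref{lemma-unique}, $\bar c=\bar c_{n-1}$ on $\Gamma$. The character
$\bar c(-,\epsilon_1-\epsilon_n)$ of $\mz^n$ is then trivial on $Q$, so it takes a
single value $p$ on all the $\epsilon_a$. Evaluating it on the content of a minor gives
$p^m=q^2$.

We can now remove \eqref{H}.

\begin{theorem}\label{theorem-grass}
Let $\k$ be any field, $q\in\k^*$ and $2\le m\le n-2$. For $A=\oqgmn$,
\[
W(A)=\begin{cases}
S_n&\text{if }q^2=1,\\
\langle(12\dots n),w_0\rangle&\text{if }q^2=-1\neq1,\\
\langle(12\dots n)\rangle&\text{if }q^4\neq1.
\end{cases}
\]
The conclusion of Theorem~\ref{theorem-iso} holds in each case. Up to coboundaries, the
number of cocycles $c$ on $\Gamma$ with $T_c(A)\cong A$ is $1$, $2n$ and $n$,
respectively.
\end{theorem}

\begin{proof}
Grade the quantum matrix algebra by row and column content, and twist it by
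\[
((r,s),(r',s'))\longmapsto(-1)^{\sum_{i>i'}r_ir'_{i'}+\sum_{j>j'}s_js'_{j'}}.
\]
The generators of the twist satisfy the quantum matrix relations for $-q$, and the
maximal minors for $-q$ in the twist are the original minors. The row content of an
element of $A$ is determined by its degree. Hence $\mathcal O_{-q}(G(m,n))$ is a twist
of $A$. For $q=1$ every permutation is realised; so the same is true for $q=-1$.

Suppose that $q^2=-1\neq1$. The map $[I]\mapsto[w_0I]$ is an isomorphism from $A$ to
$\mathcal O_{q^{-1}}(G(m,n))$, see \cite{klr}. As $q^{-1}=-q$, it follows that
$w_0\in W(A)$. Conversely, let $w\in W(A)$. Equation \eqref{eq-triples} holds for any
four distinct indices in $\{1,\dots,n\}$, where now $f_{ab}=f(\epsilon_a-\epsilon_b)$.
So the parity of $\partial_{abc}$ is the same for all triples. But $\partial_{abc}=0$
exactly when $w$ preserves the cyclic orientation of $(a,b,c)$. Thus $w$ preserves all
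cyclic orientations or reverses them all, and so lies in the dihedral group. The case
$q^4\neq1$ is part of Theorem~\ref{theorem-classification}.

The proof of Theorem~\ref{theorem-iso} uses \eqref{H} only to know that $W(A)$ is
unchanged by field extension, which we have just seen, and to apply
Lemma~\ref{lemma-torus}. It remains to prove that lemma for $A$ when $q^2=1$, and by
twisting we may take $q=1$. Let $\sigma[I]=z_I[I]$. In a three-term Pl\"ucker relation,
any two of the three products are linearly independent. Hence
\[
z_{Jab}z_{Jcd}=z_{Jac}z_{Jbd}=z_{Jad}z_{Jbc}
\]
whenever $|J|=m-2$ and $a,b,c,d\notin J$ are distinct. It follows that $z_{La}/z_{Lb}$
does not depend on the $(m-1)$-set $L$ avoiding $a$ and $b$. So $z_I$ is a character of
the content of $I$, and $\sigma\in\ch$.

Finally, taking $c'=1$, we see that $T_c(A)\cong A$ if and only if $\bar c=b_w$ for some
$w\in W(A)$. If $q^2\neq1$, then Proposition~\ref{proposition-key} shows that $b_w$
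determines the inversion set of $w$; so the $b_w$ are distinct. If $q^2=1$, it shows that
$b_w$ is trivial on $\Gamma\times Q$. As $\Gamma/Q$ is cyclic, $b_w=1$.
\end{proof}

In particular, \eqref{H} cannot be omitted from Theorem~\ref{theorem-classification}.

\section{Twisting the $\ch$-prime spectrum}

By an {\em $\ch$-prime} of $A$ we mean a $\Gamma$-homogeneous prime ideal. For
grassmannians, with $q$ not a root of unity, the following consequence of
Theorem~\ref{theorem-existence} was obtained in \cite[Section 6]{ll}.

\begin{corollary}
Let $\k$ be any field and $q\in\k^*$. Suppose that $S=\{k\}$ with $k$ special, and let
$\theta$ be the isomorphism of Theorem~\ref{theorem-existence} for $w_j\in\Omega_k$. Then
$P\mapsto\theta(P)$ is an automorphism of the poset of $\ch$-primes of $A$. For
$\mu\in W\omega_k$, we have $x_\mu\in P$ if and only if $x_{w_j\mu}\in\theta(P)$.
\end{corollary}

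\begin{proof}
The algebras $A$ and $T_{c_j}(A)$ have the same homogeneous ideals. As $\Gamma$ can be
totally ordered, a proper homogeneous ideal $P$ is prime if and only if, for all
homogeneous $a,b\notin P$, there is a homogeneous $r$ with $arb\notin P$. This condition
is unaffected by twisting, so the two algebras have the same $\ch$-primes. Now apply
$\theta$, which permutes the homogeneous components and sends $x_\mu$ to $x_{w_j\mu}$.
\end{proof}

\end{document}
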